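# Random laminations of the disk with arbitrary face weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortchemski proved that Boltzmann dissections of a large polygon converge to the $\theta$-stable lamination when the face weights are critical and attracted to a stable law of index $\theta\in(1,2]$. We treat arbitrary weights. We construct random laminations $L_p$ indexed by Kingman's simplex, and show that the dissections converge along a subsequence if and only if their normalized squared face degrees do. The possible limits are exactly the mixtures of the $L_p$, and the mixing measure is unique. Along the whole sequence, only the stable laminations and the circle can occur, and Kortchemski's condition is necessary for the former. The circle is a subsequential limit precisely when the weights lie outside the critical centered Feller class. We also find the Hausdorff dimension of every $L_p$.

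## Introduction

Let $P_n$ be the regular polygon whose vertices are the $n$th roots of unity. A *dissection* of $P_n$ consists of its sides and some noncrossing diagonals. It is a compact subset of the closed unit disk, so one can ask whether a large random dissection converges for the Hausdorff distance. Aldous [2] proved that uniform triangulations converge to the Brownian triangulation, a random lamination of dimension $3/2$; see also [19]. Several other noncrossing configurations have the same limit [8].

We consider Boltzmann dissections. Let $w=(w_j)_{j\ge2}$ be nonnegative numbers, not all zero. Give each dissection of $P_{n+1}$ the weight $\prod_f w_{\deg(f)-1}$, the product being over its faces. Let $Z_n$ be the total weight, and let $\mathfrak l_n$ be chosen with probability proportional to its weight. Limits are taken along the integers $n$ with $Z_n>0$. For $z>0$, the sequences $w$ and $(w_jz^{j-1})$ give the same law and are called *equivalent*. We call $w$ *critical* if $\sum jw_j=1$. For $\theta\in(1,2]$, consider the condition

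$$(H_\theta)\qquad w\text{ is critical and }\sum_{j\le x}j^2w_j\text{ is regularly varying with index }2-\theta .$$

It says that $w$ extends to a critical offspring distribution in the domain of attraction of a $\theta$-stable law [10, XVII.5]. Kortchemski [17, Theorems 3.1 and 5.1] proved that under $(H_\theta)$, $\mathfrak l_n$ converges in distribution to the $\theta$-stable lamination, which has dimension $2-1/\theta$ and is the Brownian triangulation when $\theta=2$. He asked what happens for other weights, for instance when $\sum jw_j=\infty$ [17, Remarks 3.2]. This paper addresses that question with no assumption on $w$.

We first describe all subsequential limits. Kingman's simplex
$$\nabla=\Big\{p_1\ge p_2\ge\dots\ge0:\ \sum_i p_i\le1\Big\}$$
is compact for the product topology. For a dissection $\omega$, let $p(\omega)\in\nabla$ be the ranked sequence of the numbers $(\deg f-1)(\deg f-2)$, divided by their sum. We construct a random lamination $L_p$ for each $p\in\nabla$, and Theorem 3.1 states that, along any subsequence,
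$$\mathfrak l_n\xrightarrow{(d)}L_{\mathbf p}\quad\Longleftrightarrow\quad p(\mathfrak l_n)\xrightarrow{(d)}\mathbf p .$$
Here $\mathbf p$ is random, and every subsequential limit has this form. Thus limit laws correspond bijectively to probability measures on $\nabla$, as in Kingman's theory of random partitions [16]. All of them occur, even for a single critical sequence with finite moments of every order less than $2$ (Theorem 3.2).

Along the whole sequence the picture is rigid. By Theorem 4.1, if $\mathfrak l_n$ converges, then its limit is a stable lamination or the unit circle $\mathbb S^1$. The limit is $\theta$-stable if and only if $w$ is equivalent to a sequence satisfying $(H_\theta)$. A single explicit ratio $q_n$ decides whether the limit exists and what it is.

We then ask when the dissection degenerates. Consider the centered Feller condition

$$(F)\qquad w\text{ is critical and }\ x\sum_{j>x}jw_j=O\Big(\sum_{j\le x}j^2w_j\Big)\ \text{ as }x\to\infty .$$

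Theorem 4.2 is a dichotomy. If $w$ is equivalent to a sequence satisfying $(F)$, the dimensions of all subsequential limits are bounded away from $1$. Otherwise the circle is a subsequential limit. For weights that change by a bounded factor between $j$ and $2j$, Theorem 5.1 shows that $\mathfrak l_n\to\mathbb S^1$ if and only if $1-\sum_{j\le x}jw_j$ is positive and slowly varying. It also covers factorial weights. For irregular weights, our criterion for convergence of the whole sequence to the circle is $q_n\to1$. This is a condition on the partition functions, and we do not have a closed form for it in terms of $w$.

Finally, Theorem 6.1 gives $\dim L_p=2-1/\gamma(p)$ for an explicit index $\gamma(p)\in[1,2]$, analogous to the lower index of a Lévy tree [9].

Let us explain the method and its relation to earlier work. Instead of coding paths, we use the trees spanned by finitely many random leaves, forgetting edge lengths. No normalizing sequence is then needed, and all regimes are treated together. Sampling was used for triangulations of the circle by Löhr and Winter [20]. It was also used by Berzunza Ojeda, Holmgren and Thévenin [4], whose work is the closest to the direct half of Theorem 3.1. They obtain limits for the lamination-valued fragmentation of trees with prescribed degrees when $\sum p_i<1$ and $\sum\sqrt{p_i}<\infty$. Other non-stable laminations appear in [11].

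We compute the sampled trees with a plane version of the Foata–Fuchs bijection [1]. Their limit is the line-breaking construction of Aldous, Camarri and Pitman [3, 7], and Lemma 2.2 is a version without edge lengths of a theorem of Blanc-Renaudie [6]. Recovering $p$ from sampled degrees is close to an idea of Wang [22]. For Theorem 4.1, we turn the convergence of $q_n$ into a differential relation for a generating function, in the spirit of work on self-normalized sums [12]. Theorem 3.2 is an analogue of Doeblin's universal laws [10, XVII.9]. For conditioned trees, condensation is known under regular variation of the individual weights [15, 18], and irregular examples appear in [14]. Local limits and largest faces of Boltzmann dissections are studied in [21].

Sections 1 and 2 contain the discrete and continuous constructions. Section 3 identifies the subsequential limits, Section 4 treats the whole sequence, and Section 5 treats the circle. Section 6 computes dimensions. It depends only on Sections 1 and 2, and we use its result earlier.

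Throughout, $c$ and $C$ are positive constants that may change from line to line, and "with high probability" means with probability tending to $1$ as $n\to\infty$. Standard facts on regular variation are taken from [5, Chapter 1].

## 1. The discrete setting: Dissections, trees and words

### 1.1. Boltzmann dissections

A *tree* is a finite rooted plane tree in which no vertex has exactly one child. Planar duality is a bijection between dissections of $P_{n+1}$ and trees with $n$ leaves [17, Section 1.2]. A face of degree $d+2$, which we say has *size* $d$, corresponds to a vertex with $d+1$ children. We denote the sizes by $d_1\ge d_2\ge\cdots$, completed by zeros. Then $\sum d_i=n-1$ and
$$p_i=\frac{d_i(d_i+1)}{\sigma^2},\qquad \sigma^2=\sum_i d_i(d_i+1)\ge2(n-1).$$
We write $p(\cdot)$ for trees as well as for dissections.

Set $v_j=w_{j+1}$ and $\Phi(t)=\sum w_jt^j$, and let $\rho$ be the radius of convergence of $\Phi$. The sequence $w$ is equivalent to a unique critical sequence, unless $\rho<\infty$ and $\Phi'(\rho)<1$, where $\Phi'(0)=0$.

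Let $\mathbf k=(k_j)_{j\ge1}$ satisfy $\sum jk_j=n-1$, and put $|\mathbf k|=\sum k_j$. By Lemma 1.4 below, the probability that $\mathfrak l_n$ has $k_j$ faces of size $j$ for every $j$ is proportional to
$$W(\mathbf k)=(n+|\mathbf k|-1)!\prod_j\frac{v_j^{k_j}}{k_j!}.\tag{1}$$

When $w$ is critical, put $\mu_0=1-\sum v_j>0$. A *block* is a random finite list, equal to $(j_1,\dots,j_r)$ with probability $\mu_0v_{j_1}\cdots v_{j_r}$, for $r\ge0$. The sum of its entries has mean $1$. Let $S_m$ be the sum of all entries of $m$ independent blocks. These blocks contain $k_j$ entries equal to $j$, for every $j$, with probability
$$\frac{(m+|\mathbf k|-1)!}{(m-1)!}\,\mu_0^m\prod_j\frac{v_j^{k_j}}{k_j!}.\tag{2}$$
So the face sizes of $\mathfrak l_n$ are distributed as the entries of $n$ blocks conditioned on $S_n=n-1$.

### 1.2. Chord systems and their samples

**Definition 1.1.** A *chord system* is a closed subset $\mathcal C$ of $\Delta=\{(a,b):0\le a\le b\le1\}$ that contains the diagonal and the pair $(0,1)$, and has no two elements $(a,b),(a',b')$ with $a<a'<b<b'$. With $\zeta(x)=e^{-2i\pi x}$, its lamination is
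$$L(\mathcal C)=\bigcup_{(a,b)\in\mathcal C}[\zeta(a),\zeta(b)].$$

Chord systems form a compact space for the Hausdorff distance, where $\Delta$ carries the sup norm, and $L$ is continuous.

For a tree $\mathbf t$ with $n$ leaves, let $\mathcal C(\mathbf t)$ consist of the diagonal and of the pairs $((i-1)/n,j/n)$ such that the leaves of ranks $i,\dots,j$ are exactly those descending from some vertex. A leaf descends from itself. Replacing the denominator $n$ by $n+1$ in these pairs gives the chords of the dual dissection. This dissection is therefore within distance $2\pi/n$ of $L(\mathcal C(\mathbf t))$.

Conversely, let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. For $(a,b)\in\mathcal C$, the sets $\{i\le k:a<U_i<b\}$ are pairwise nested or disjoint. The nonempty ones, together with the singletons, are the sets of descendant leaves of a unique tree whose leaves are labelled $1,\dots,k$ and ordered like the $U_i$. We call this tree the *sample* $\mathbf t_k(\mathcal C)$.

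**Lemma 1.2.** (i) *Almost surely, $\mathcal C(\mathbf t_k(\mathcal C))\to\mathcal C$ as $k\to\infty$, and the rank of leaf $i$ divided by $k$ tends to $U_i$.*

(ii) *For each $k$, the law of $\mathbf t_k(\mathcal C)$ is continuous in $\mathcal C$.*

*Proof.* Let $F_k$ be the empirical distribution function of $U_1,\dots,U_k$. The off-diagonal pairs of $\mathcal C(\mathbf t_k(\mathcal C))$ are the pairs $(F_k(a),F_k(b-))$ with $(a,b)\in\mathcal C$ and $F_k(a)<F_k(b-)$, together with pairs within $1/k$ of the diagonal. So (i) follows from the Glivenko–Cantelli theorem.

For (ii), let $u_1<\dots<u_k$ be the ordered points, and put $u_0=-1$ and $u_{k+1}=2$. For $i<j$, the leaves of ranks $i,\dots,j$ are those descending from a vertex if and only if $\mathcal C$ meets $[u_{i-1},u_i)\times(u_j,u_{j+1}]$. This property is unchanged in a neighborhood of $\mathcal C$, unless $\mathcal C$ meets the closure of the rectangle but not its interior. If the random sides of the rectangle move outward at unit speed, that situation occurs at one time at most. By Fubini's theorem it has probability zero. ∎

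### 1.3. Coding trees by words

**Definition 1.3.** A *word* is a countable family $(\Pi_v)$ of disjoint locally finite subsets of $(0,\infty)$, each with at least two points, whose points carry distinct marks in $[0,1]$. A *repeat* is a point that is not the least of its set. We require finitely many repeats in each bounded interval, and denote them by $\tau_1<\tau_2<\cdots$.

For $k\ge2$, define a tree $\mathbf s_k$ with leaves labelled $1,\dots,k$ as follows. Its internal vertices are those $v$ for which $\Pi_v$ has at least two points in $[0,\tau_{k-1}]$. List all these points in increasing order. The first one belongs to the root. Each listed point of $\Pi_v$ gives an edge from $v$ to a child, and this child is

- the vertex $v'$, if the next listed point is $\min\Pi_{v'}$;
- leaf $j$, if the next listed point is $\tau_j$;
- leaf $k$, if there is no next point.

The edges leaving $v$ are ordered by their marks.

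With $\tau_0=0$, the listed points of $[\tau_{j-1},\tau_j)$ form the path that attaches leaf $j$ to the part already built. So for $k\le k'$, the tree $\mathbf s_k$ is obtained from $\mathbf s_{k'}$ by keeping the subtree spanned by leaves $1,\dots,k$ and erasing the vertices with one child.

Given sizes $d_1\ge\dots\ge d_m\ge1$ with sum $n-1$, the associated *discrete word* is obtained by letting $\Pi_i$ consist of $d_i+1$ independent uniform points of $(0,\sigma)$, with independent uniform marks. It has $n-1$ repeats.

**Lemma 1.4.** *For the discrete word, $\mathbf s_n$ is a uniform tree with the given sizes, with uniformly labelled leaves. If $k_j$ of the sizes equal $j$, there are $(n+m-1)!/(n!\prod k_j!)$ unlabelled trees with these sizes.*

*Proof.* Consider trees with leaves labelled $1,\dots,n$ and internal vertices labelled $1,\dots,m$, vertex $i$ having $d_i+1$ children. Give the name $(i,r)$ to the edge from $i$ to its $r$th child. List the edges on the path from the root to leaf $1$, then the new edges on the path to leaf $2$, and so on. Each path but the first starts at a vertex already visited, and all its other edges start at new vertices. Hence the rule of Definition 1.3 inverts this procedure, and we have a bijection onto the orderings of the $n+m-1$ names.

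In the discrete word, give the name $(i,r)$ to the point of $\Pi_i$ with the $r$th smallest mark. The resulting ordering is uniform. Finally, each unlabelled tree has $n!\prod k_j!$ labellings. ∎

## 2. The continuous setting: Construction of the laminations $L_p$

We now pass to the limit in the discrete word, and recover a chord system from the limiting samples.

### 2.1. The Poissonian word

Fix $p\in\nabla$, and put $p_0=1-\sum_{i\ge1}p_i$ and $\beta_i=\sqrt{p_i}$. The *Poissonian word* consists of the following independent sets, with independent uniform marks:

- a Poisson process $\Pi_i$ of rate $\beta_i$, for each $i\ge1$ with $p_i>0$;
- the pairs $\{x<y\}$ of a Poisson process of intensity $p_0\,dx\,dy$.

The number $R(t)$ of repeats in $[0,t]$ has mean
$$\psi(t)=\psi_p(t)=\frac{p_0t^2}2+\sum_{i\ge1}\big(e^{-\beta_it}-1+\beta_it\big).$$
The derivative $\psi'$ is increasing and concave, and vanishes at $0$. Hence $\psi(t)\le t\psi'(t)\le2\psi(t)$, and $ct\le\psi(t)\le t^2/2$ for $t\ge1$. Moreover $\psi_p(t)$ is continuous in $p$, because $\psi_p(t)-t^2/2$ is a series whose terms are $O(\beta_i^3)=O(i^{-3/2})$.

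**Lemma 2.1.** *Almost surely, $R(t)\sim\psi(t)$ as $t\to\infty$, and $p(\mathbf s_k)\to p$ as $k\to\infty$.*

*Proof.* If $N$ is Poisson with mean $\lambda$, then
$$\operatorname{Var}\big((N-1)^+\big)\le\min(\lambda,\lambda^2)\le e\,\mathbb E(N-1)^+,\qquad \operatorname{Var}\big(N(N-1)\big)=4\lambda^3+2\lambda^2 .$$
Let $N_v(t)=\#(\Pi_v\cap[0,t])$ and $Q(t)=\sum_vN_v(t)(N_v(t)-1)$. We get $\operatorname{Var}R(t)\le e\psi(t)$, $\mathbb EQ(t)=t^2$ and $\operatorname{Var}Q(t)\le4t^3+2t^2$.

Apply Chebyshev's inequality and the Borel–Cantelli lemma at the times where $\psi(t)$, respectively $t$, is a perfect square. By monotonicity, $R(t)\sim\psi(t)$ and $Q(t)\sim t^2$. The same argument gives
$$t^{-2}\sum_{i>M}N_i(t)(N_i(t)-1)\to\sum_{i>M}p_i$$
for every $M$. Since also $N_i(t)/t\to\beta_i$, the ranked values of $N_v(N_v-1)/Q$ converge to $p$. At $t=\tau_{k-1}$ these values form $p(\mathbf s_k)$. ∎

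**Lemma 2.2.** *Consider sequences of sizes with sum $n-1\to\infty$, whose associated points $p^n\in\nabla$ converge to $p$. For each $k$, the tree $\mathbf s_k$ of the discrete word converges in distribution to that of the Poissonian word.*

*Proof.* Fix $t$, and consider the traces $\Pi_v\cap[0,t]$ with at least two points. They determine whether $\tau_{k-1}\le t$, and in that case they determine $\mathbf s_k$. In both models, given their cardinalities, they consist of independent uniform points. Since $\tau_{k-1}<\infty$ in the limit model, it suffices to prove that the finite multiset of cardinalities converges in distribution.

In the discrete word, the $N_i(t)$ are independent binomial variables with parameters $d_i+1$ and $t/\sigma$. Since $(d_i+1)/\sigma\to\beta_i$, the first $M$ of them converge to their Poisson counterparts. For $i>M$ we have $p_i^n\le1/M$ and $(d_i+1)/\sigma\le\sqrt{2/M}$ whenever $d_i\ge1$. So, with constants depending only on $t$,
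$$\mathbb P(N_i\ge3)=O(p_i^nM^{-1/2}),\qquad \mathbb P(N_i=2)=\tfrac12p_i^nt^2\big(1+O(M^{-1/2})\big).$$
By Le Cam's inequality, up to an error $O(M^{-1/2})$ in total variation, the indices $i>M$ contribute only pairs, and their number is Poisson with mean $(1-\sum_{i\le M}p^n_i)t^2/2$. The same holds in the Poissonian word, with $p$ in place of $p^n$, once the pairs of intensity $p_0$ are included. Let $n\to\infty$ and then $M\to\infty$. ∎

### 2.2. The lamination $L_p$

**Proposition 2.3.** *For the Poissonian word, almost surely $\mathcal C(\mathbf s_k)$ converges to a chord system $\mathcal C_p$, and the rank of leaf $i$ divided by $k$ converges to a limit $U_i$. The $U_i$ are independent, uniform, and independent of $\mathcal C_p$, and $\mathbf s_k=\mathbf t_k(\mathcal C_p)$ for all $k$.*

*In the setting of Lemma 2.2, if $\mathbf u_n$ is a uniform tree with the given sizes, then $\mathcal C(\mathbf u_n)\to\mathcal C_p$ in distribution. The law of $\mathcal C_p$ is continuous in $p$.*

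*Proof.* Every $p$ is a limit as in Lemma 2.2. Indeed, if $p$ has finite support and sum $1$, take the sizes $\lfloor\beta_in^{2/3}\rfloor$ and complete them with sizes equal to $1$. Such points are dense in $\nabla$.

By compactness, $\mathcal C(\mathbf u_n)$ has a subsequential limit $\mathcal C$ in distribution. With high probability, $k$ independent uniform points select $k$ distinct leaves of $\mathbf u_n$. So Lemmas 1.2(ii), 1.4 and 2.2 show that $(\mathbf t_k(\mathcal C))_{k\ge2}$ has the law of $(\mathbf s_k)_{k\ge2}$. By Lemma 1.2(i), both $\mathcal C$ and the sampling points are recovered from this sequence by the stated limits. This proves the first part and identifies the law of $\mathcal C$, so $\mathcal C(\mathbf u_n)$ converges.

Finally, let $p^m\to p$. Choose a uniform tree with prescribed sizes and at least $m$ leaves, whose point of $\nabla$ is within $1/m$ of $p^m$, and whose chord system is within $1/m$ of $\mathcal C_{p^m}$ in the Prokhorov distance. These chord systems converge to $\mathcal C_p$, hence so does $\mathcal C_{p^m}$. ∎

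**Definition 2.4.** We set $L_p=L(\mathcal C_p)$. For a random $\mathbf p\in\nabla$, the lamination $L_{\mathbf p}$ is distributed as $L_p$ conditionally on $\mathbf p=p$.

For $p=(1,0,\dots)$ all the $\mathbf s_k$ are stars, so $L_p=\mathbb S^1$. For $p=(0,0,\dots)$, the lamination $L_p$ is the limit of uniform triangulations, that is, the Brownian triangulation. The law of every $L_p$ is rotation invariant, because a uniform dissection with given face sizes is invariant under the rotations of its polygon.

## 3. Convergence along subsequences

### 3.1. The correspondence with Kingman's simplex

**Theorem 3.1.** (i) *The map sending the law of $\mathbf p$ to the law of $L_{\mathbf p}$ is a homeomorphism from the space of probability measures on $\nabla$ onto a compact set $\mathcal M$ of laws of random compact sets.*

(ii) *For $n$ in an infinite set of integers, let $\mathfrak l_n$ be a random dissection of $P_{n+1}$ that is uniform given its face sizes. Then $\mathfrak l_n$ converges in distribution if and only if $p(\mathfrak l_n)$ does. If $p(\mathfrak l_n)\to\mathbf p$, then $\mathfrak l_n\to L_{\mathbf p}$.*

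This applies to all Boltzmann dissections, even with weights depending on $n$. A compact set need not determine its chords, as the full disk shows, so we need a lemma.

**Lemma.** *Almost surely, $\mathcal C_p=\{(a,b)\in\Delta:[\zeta(a),\zeta(b)]\subset L_p\}$.*

*Proof.* By Theorem 6.1, the set $\mathcal C_p^\circ$ of off-diagonal pairs of $\mathcal C_p$ has dimension at most $1/2$. Suppose that a nondegenerate chord $\Gamma\subset L_p$ is not the chord of any pair of $\mathcal C_p$. Then each interior point of $\Gamma$ lies on a chord of $\mathcal C_p^\circ$ that crosses $\Gamma$. The crossing point is a locally Lipschitz function of the pair, so $\dim\mathcal C_p^\circ\ge1$, a contradiction.

It follows that the endpoints of the nondegenerate chords contained in $L_p$ form a Lebesgue null set. By rotation invariance and Fubini's theorem, almost surely $1$ is not such an endpoint. Each of these chords then corresponds to exactly one pair of $\Delta$. ∎

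*Proof of Theorem 3.1.* The map in (i) is continuous by Proposition 2.3. By the lemma, $\mathcal C_{\mathbf p}$ is a measurable function of $L_{\mathbf p}$. By Lemma 2.1, $p(\mathbf t_k(\mathcal C_{\mathbf p}))\to\mathbf p$. So the law of $L_{\mathbf p}$ determines that of $\mathbf p$, and (i) follows by compactness.

Let $F$ be a continuous function on the compact subsets of the disk, and put $G(p)=\mathbb EF(L_p)$. By Proposition 2.3 and the compactness of $\nabla$,
$$\mathbb E[F(\mathfrak l_n)\mid\text{face sizes}]-G(p(\mathfrak l_n))\longrightarrow0$$
uniformly over the face sizes. Thus $p(\mathfrak l_n)\to\mathbf p$ implies $\mathfrak l_n\to L_{\mathbf p}$. Conversely, if $\mathfrak l_n$ converges, then by (i) all subsequential limits of $p(\mathfrak l_n)$ have the same law. ∎

### 3.2. Every mixture occurs

Call $w$ *universal* if every law in $\mathcal M$ is a subsequential limit of the laws of $\mathfrak l_n$.

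**Theorem 3.2.** *Let $j\le f(j)=o(j^2)$. Each of the following classes contains a universal sequence:*

(a) *critical sequences with $\sum f(j)w_j<\infty$;*

(b) *sequences with $\rho=1$ and $\sum jw_j<1$;*

(c) *sequences with $\rho=0$.*

The condition on $f$ is sharp, since critical weights with finite variance give the Brownian triangulation.

**Lemma 3.3.** *Let $w$ be critical and finitely supported, with $w_2>0$. Let $O$ be a nonempty open set of probability measures on $\nabla$. There are finitely many constants $x_\alpha,u_\alpha>0$ with the following property. If $w^n$ is obtained from $w$ by giving weight $u_\alpha/n$ to faces of size $\lfloor x_\alpha\sqrt n\rfloor$, then under $w^n$ the law of $p(\mathfrak l_n)$ lies in $O$ for all large $n$.*

*Proof.* The set $O$ contains a finite mixture $\sum_a\lambda_a\delta_{p^a}$, with $\lambda_a>0$, of the following form. The point $p^a$ is the ranked sequence of the numbers $\xi_{a,i}^2/\sum_l\xi_{a,l}^2$, for $1\le i\le m_a$, where $m_a\ge2$, $\xi_{a,i}>0$ and $\sum_i\xi_{a,i}=1$. Write $\alpha=(a,i)$.

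After a generic small perturbation, the $\xi_\alpha$ are distinct, and the only solutions of $r\cdot\xi=1$ in nonnegative integers are the indicators $r^a$ of the groups $\{a\}\times\{1,\dots,m_a\}$. Indeed, an integer vector $r$ that is not constant on each group is a solution only for a null set of $\xi$.

Let $\varsigma^2=\operatorname{Var}S_1$ for the blocks associated with $w$. For a large constant $D$, put
$$x_\alpha=D\xi_\alpha,\qquad u_\alpha=\mu_0\lambda_a^{1/m_a}e^{D^2\xi_\alpha/\varsigma^2}.$$
Write $|r|=\sum r_\alpha$. By (1) and (2), the probability of having $r_\alpha$ faces of size $\lfloor x_\alpha\sqrt n\rfloor$ for every $\alpha$ is proportional to
$$\frac{(n+|r|-1)!}{(n-1)!\,n^{|r|}}\ \prod_\alpha\frac{(u_\alpha/\mu_0)^{r_\alpha}}{r_\alpha!}\ \sqrt n\,\mathbb P\Big(S_{n+|r|}=n-1-\sum_\alpha r_\alpha\lfloor x_\alpha\sqrt n\rfloor\Big).$$
This vanishes unless $|r|\le n$, and then the first factor is at most $2^{|r|}$. The walk is aperiodic because $w_2>0$. By the local limit theorem and dominated convergence, the law of $r$ converges to the law proportional to
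$$\prod_\alpha\frac{\lambda_a^{r_\alpha/m_a}}{r_\alpha!}\,\exp\Big(-\frac{D^2(r\cdot\xi-1)^2}{2\varsigma^2}\Big).$$
As $D\to\infty$, this law tends to $\sum\lambda_a\delta_{r^a}$.

The remaining faces have bounded size, so they contribute at most $Cn$ to $\sigma^2$, with $C$ independent of $D$. When $r=r^a$, the new faces contribute $(1+o(1))D^2n\sum_i\xi_{a,i}^2$. Hence, as $n\to\infty$ and then $D\to\infty$, the law of $p(\mathfrak l_n)$ tends to $\sum\lambda_a\delta_{p^a}$. ∎

*Proof of Theorem 3.2.* We use three completely metrizable spaces of nonnegative sequences:

- for (a), the critical sequences, with the norm $\sum f(j)|w_j|$;
- for (b), the sequences with $\sum j^2w_j\le1$, with the norm $\sum j^2|w_j|$;
- for (c), all sequences, with the product topology.

For $O$ as in Lemma 3.3 and $N\ge1$, let $G_{O,N}$ be the set of $w$ such that, for some $n\ge N$, $Z_n>0$ and the law of $p(\mathfrak l_n)$ lies in $O$. This set is open, because that law depends continuously on $w_2,\dots,w_n$ where $Z_n>0$.

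It is also dense. It suffices to approximate a finitely supported $w$ with $w_2>0$, of norm less than $1$ in case (b). In case (a), the sequence $w^n$ of Lemma 3.3 converges to $w$ in norm, since $f(j)=o(j^2)$. It becomes critical after multiplication by $z_n^{j-1}$, where $z_n\le1$ and $z_n\to1$, and the new sequence still converges to $w$. In cases (b) and (c), choose $z$ such that $(w_jz^{j-1})$ is critical, apply Lemma 3.3 to it, and multiply back by $z^{1-j}$. The result converges to $w$. In case (b) this uses $z>1$.

By Baire's theorem, a generic $w$ lies in $G_{O,N}$ for all $N$ and all $O$ in a countable base. It is universal by Theorem 3.1. Finally, the set of $w$ with $w_j>y^j$ for some $j\ge N$ is open and dense, for every $y<1$ in case (b) and every $y$ in case (c). So generically $\rho=1$ and $\rho=0$, respectively. ∎

## 4. Convergence along the whole sequence

Fix $w$. For $n\ge3$, choose three distinct leaves uniformly in the dual tree of $\mathfrak l_n$. Let $q_n$ be the probability that they span a star, meaning that the three pairs have the same last common ancestor. Formula (3) below expresses $q_n$ in terms of the partition functions.

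**Theorem 4.1.** (i) *The sequence $\mathfrak l_n$ converges in distribution if and only if $q_n$ converges. If $q=\lim q_n$ equals $1$, the limit is $\mathbb S^1$. Otherwise it is the stable lamination of index $\theta=(2+q)/(1+2q)$.*

(ii) *For $\theta\in(1,2]$, $\mathfrak l_n$ converges to the $\theta$-stable lamination if and only if $w$ is equivalent to a sequence satisfying $(H_\theta)$.*

**Theorem 4.2.** *If $w$ is equivalent to a sequence satisfying $(F)$, there is $\eta>1$ such that every subsequential limit of $\mathfrak l_n$ almost surely has dimension at least $2-1/\eta$. Otherwise $\mathfrak l_n\to\mathbb S^1$ along a subsequence.*

### 4.1. The probability of a star

**Lemma 4.3.** *Along any subsequence, the convergence of $\mathfrak l_n$ implies that of $q_n$, and $q_n\to1$ implies $\mathfrak l_n\to\mathbb S^1$.*

*Proof.* The first claim follows from Theorem 3.1, Proposition 2.3 and Lemma 1.2(ii). For the second, suppose that some vertex has between $\varepsilon n$ and $(1-\varepsilon)n$ descendant leaves. With conditional probability at least $c\varepsilon^3$, exactly two of the three chosen leaves descend from it, and then they do not span a star. So if $q_n\to1$, with high probability there is no such vertex, and all chords have length $O(\varepsilon)$. ∎

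Put $Z_1=1$ and $T(s)=\sum_{n\ge1}Z_ns^n$. As formal series, $T=s+\Phi(T)$, so
$$T'=\frac1{1-\Phi'(T)},\qquad T''=\Phi''(T)T'^3,\qquad T'''=\Phi'''(T)T'^4+3\Phi''(T)^2T'^5.$$
The series $T'''$ counts trees with three ordered marked leaves. In the star case, such a tree splits into the branch point with three distinguished children, counted by $\Phi'''(T)$, and four trees with one marked leaf, each counted by $T'$. Since $\Phi''(T)^2T'^5=T''^2/T'$, we get
$$(1-q_n)\,[s^{n-3}]\,T'''=3\,[s^{n-3}]\,\frac{T''^2}{T'}.\tag{3}$$
Both coefficients vanish when $Z_n=0$.

Let $s_*$ be the radius of convergence of $T$. It is finite, because $Z_{1+m(j-1)}\ge w_j^m$. If $w$ is critical, then $\mu_0^nZ_n$ is the probability that a critical Galton–Watson tree has $n$ leaves [17, Proposition 1.4]. In that case $T(\mu_0)=1$, so $s_*=\mu_0$ and $T'(s)\to\infty$ as $s\uparrow s_*$.

**Proposition 4.4.** (i) *If $\limsup q_n<1$, then $w$ is equivalent to a sequence satisfying $(F)$.*

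(ii) *If $w$ is critical and $q_n\to q\in[0,1]$, then $u\mapsto1-\Phi'(1-u)$ is regularly varying at $0$ with index $(1-q)/(1+2q)$.*

*Proof.* (i) Write $\preceq$ for the coefficientwise order. By (3), there is a polynomial $A$ with nonnegative coefficients such that
$$T'''\preceq C\,T''^2/T'+A\preceq C\,T''^2+A.\tag{4}$$
The second inequality holds because $\Phi''(T)^2T'^5\preceq\Phi''(T)^2T'^6$.

We first show that $T''(s_*)=\infty$. Let $f_N$ be the truncation of $T''$ at degree $N$. Then $f_N'\preceq Cf_N^2+A$, so $(\arctan f_N)'$ is bounded on $[0,s_*+1]$, uniformly in $N$. If $T''(s_*)$ were finite, the $f_N$ would remain uniformly bounded slightly beyond $s_*$, contradicting the definition of $s_*$. Hence $T''(s_*)=\infty$, and in particular $s_*>0$.

By (4), $(1/T'')'\ge-C$ near $s_*$. So $T''(s)\ge c/(s_*-s)$, and $T'(s)\to\infty$. Therefore $\Phi'(T(s))=1-1/T'(s)$ increases to $1$, and $w$ is equivalent to a critical sequence. From now on we assume that $w$ is critical.

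Put $g=T'/T''$, so that
$$g'=1-T'T'''/T''^2.$$
Since $T'''\to\infty$, the first inequality in (4) shows that $g'$ is bounded near $s_*$. So $g$ has a limit at $s_*$. This limit is $0$, since otherwise $\log T'$ would be bounded. Thus $g(s)\le C(s_*-s)$. With $t=T(s)$, we have $s=t-\Phi(t)$, and therefore
$$g(s)=\frac{(1-\Phi'(t))^2}{\Phi''(t)},\qquad s_*-s=\int_t^1(1-\Phi')\le(1-t)(1-\Phi'(t)).$$
It follows that $1-\Phi'(t)\le C(1-t)\Phi''(t)$ for $t$ near $1$. Take $t=e^{-1/x}$, and use $1-\Phi'(t)=\sum jw_j(1-t^{j-1})$. For $K\ge1$ and large $x$,
$$\sum_{j>Kx}jw_j\le\frac Cx\sum_jj^2w_je^{-j/x}\le\frac Cx\sum_{j\le Kx}j^2w_j+CKe^{-K}\sum_{j>Kx}jw_j.$$
Choosing $K$ with $CKe^{-K}\le1/2$ gives $(F)$.

(ii) Since $T'''\to\infty$, formula (3) gives $3T''^2/(T'T''')\to1-q$ as $s\uparrow s_*$. If $q<1$, then $g'\to-(2+q)/(1-q)$, and $g\to0$ as above. If $q=1$, then $g'\to-\infty$ while $g>0$. In both cases,
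$$(s_*-s)\,\frac{T''(s)}{T'(s)}\longrightarrow\kappa:=\frac{1-q}{2+q}.$$
As functions of $s_*-s$, the quantities $1-\Phi'(T)=1/T'$ and $1-T$ are therefore regularly varying with indices $\kappa$ and $1-\kappa$. Composing the first with the inverse of the second gives the index $\kappa/(1-\kappa)=(1-q)/(1+2q)$. ∎

### 4.2. Weights in the Feller class

Assume $(F)$, and put
$$V(x)=\sum_{j\le x}j^2v_j,\qquad\Psi(x)=\sum_jv_j\min(j^2/x^2,\,j/x).$$
Then $\Psi(x)\le CV(x)/x^2$ for $x\ge x_0$, for some $x_0\ge1$. Also $-x\Psi'(x)=\Psi(x)+V(x)/x^2$ almost everywhere. So $x\Psi(x)$ is nonincreasing, and for some $\eta>1$ the function $x^\eta\Psi(x)$ is nonincreasing on $[x_0,\infty)$.

Define $B_n$ by $n\Psi(B_n)=1$. Then $B_n\to\infty$ and $B_n\le n$, and
$$n\Psi(B_n/t)\le t\quad(0<t\le1),\qquad n\,\frac{V(B_n/t)}{(B_n/t)^2}\ge ct^\eta\quad(1\le t\le B_n/x_0).\tag{5}$$

**Lemma 4.5.** *Let $\Sigma_n(t)=\sum_i\min(d_i^2t^2/B_n^2,1)$, where the $d_i$ are the face sizes of $\mathfrak l_n$. For large $n$,*
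$$\mathbb E\,\Sigma_n(t)\le Ct\quad(t\le1),\qquad\mathbb E\,e^{-\Sigma_n(t)}\le Ce^{-ct^\eta}\quad(1\le t\le B_n/x_0),$$
*and $\mathbb P(d_1>x)\le Cn\sum_{j>x}v_j$ for all $x$.*

*Proof.* We start with local estimates for $S_n$, by the classical Fourier argument; compare [13]. The characteristic function of $S_1$ is $\chi(u)=\mu_0/(1-\sum v_je^{iuj})$, so
$$|\chi(u)|\le\Big(1+\sum_jv_j(1-\cos uj)\Big)^{-1}.$$
By (5), $|\chi(u/B_n)|^n\le e^{-c|u|^\eta}$ for $1\le|u|\le B_n/x_0$. If $h$ is the greatest common divisor of the support of $v$, then $|\chi(u)|\le1-c$ for $1/x_0\le|u|\le\pi/h$. Fourier inversion gives $\sup_m\mathbb P(S_{\lfloor n/2\rfloor}=m)\le C/B_n$.

Next, let $X$ equal $-1$ with probability $\mu_0$ and $j$ with probability $v_j$. It is centered, so for $|u|\le1$,
$$|e^{-iu}\chi(u)-1|\le\mu_0^{-1}\,|\mathbb Ee^{iuX}-1|\le C\Psi(1/|u|).$$
By (5), the variables $(S_n-n)/B_n$ are tight. Any subsequential limit is infinitely divisible, with characteristic function bounded by $e^{-c|u|^\eta}$ for $|u|\ge1$. Its density is thus a convolution square $\varphi*\varphi$. The density $\varphi$ is real analytic because $\eta>1$, so it is positive almost everywhere, and $\varphi*\varphi(0)>0$. Recall that $h$ divides $n-1$. Fourier inversion and dominated convergence give $B_n\mathbb P(S_n=n-1)\to h\,\varphi*\varphi(0)$ along the subsequence. Hence $\mathbb P(S_n=n-1)\ge c/B_n$.

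Consequently, given $S_n=n-1$, the law of any $m=\lceil n/2\rceil$ of the $n$ blocks has density at most $C$ with respect to the unconditioned law. Two such families cover all the blocks, so it suffices to prove the bounds for $m$ independent blocks. For these, the expected number of entries equal to $j$ is $mv_j/\mu_0$. For $f\ge0$, the sum of $f$ over the entries has Laplace transform at $1$ equal to
$$\Big(1+\mu_0^{-1}\sum_jv_j(1-e^{-f(j)})\Big)^{-m}.$$
The three bounds follow from these formulas and (5). ∎

*Proof of Theorem 4.2.* If $w$ is not equivalent to a sequence satisfying $(F)$, then $\limsup q_n=1$ by Proposition 4.4(i), and Lemma 4.3 applies.

Assume $(F)$, and let $p(\mathfrak l_n)\to\mathbf p$ along a subsequence. For $K\ge2$, Lemma 4.5 gives
$$\mathbb P(\sigma>KB_n)\le\mathbb P\big(\Sigma_n(\sqrt2/K)\ge1\big)\le C/K.$$
Since $e^{-x}-1+x\ge\min(x^2,1)/e$, on the event $\sigma\le KB_n$ we have $\psi_{p(\mathfrak l_n)}(Kt)\ge\Sigma_n(t)/e$. So for a small $c'>0$, any integers $1\le t_0\le t_1$, and large $n$,
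$$\mathbb P\big(\psi_{p(\mathfrak l_n)}(Kt)<c't^\eta\text{ for some integer }t\in[t_0,t_1]\big)\le\frac CK+C\sum_{t\ge t_0}e^{-ct^\eta}.$$
The event is open in $\nabla$, so the bound also holds for $\mathbf p$. Let $t_1$, then $t_0$, then $K$ tend to infinity. We obtain $\liminf_{t\to\infty}\log\psi_{\mathbf p}(t)/\log t\ge\eta$ almost surely, and Theorem 6.1 concludes. ∎

### 4.3. Proof of Theorem 4.1

Under $(H_\theta)$ with $\theta<2$, the convergence to the $\theta$-stable lamination is [17, Theorem 3.1]. We check the case $\theta=2$ directly, because the tail condition displayed in [17, Section 1.1] describes only part of the Gaussian domain of attraction.

Under $(H_2)$, Karamata's theorem gives $x\sum_{j>x}jv_j=o(V(x))$. So $(F)$ holds, and $n\sum_{j>\varepsilon B_n}v_j\to0$ for every $\varepsilon>0$. By Lemma 4.5, $d_1/B_n\to0$ in probability, while
$$\mathbb P(\sigma<B_n/t)\le\mathbb P(\Sigma_n(t)<1)\le Ce^{-ct^\eta}.$$
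Hence $p(\mathfrak l_n)\to(0,0,\dots)$, and Theorem 3.1 gives the Brownian triangulation.

Now suppose that $q_n\to q<1$, and put $\theta=(2+q)/(1+2q)\in(1,2]$. By Proposition 4.4, we may take $w$ critical, and $1-\Phi'(1-u)$ is regularly varying with index $\theta-1>0$. By the monotone density theorem, $\Phi''(1-u)$ is regularly varying with index $\theta-2$. Karamata's Tauberian theorem then gives $(H_\theta)$. Together with Lemma 4.3 and the preceding paragraphs, this proves (i).

Finally, suppose that $\mathfrak l_n$ converges to the $\theta$-stable lamination. By (i), $q_n\to q<1$, so $w$ is equivalent to a sequence satisfying $(H_{\theta'})$ for some $\theta'$. The limit then has dimension $2-1/\theta'$, whence $\theta'=\theta$. This proves (ii). ∎

## 5. Convergence to the circle

In this section all weights are positive. Put
$$\delta(x)=1-\sum_{j\le x}(j+1)v_j,\qquad\kappa_a=\sup_{b\ge a}\frac{v_av_b}{v_{a+b}}.$$

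**Theorem 5.1.** (i) *Assume that $w_i\le Cw_j$ whenever $j/2\le i\le2j$. Then $\mathfrak l_n\to\mathbb S^1$ if and only if $\sum jw_j\le1$ and $\delta$ is slowly varying.*

(ii) *If $w$ is not equivalent to a critical sequence and $\sum_aa\kappa_a<\infty$, then $\mathfrak l_n\to\mathbb S^1$.*

Part (ii) applies to $w_j=(j!)^\alpha$ with $\alpha>0$, and to $w_j=ce^{-j^\alpha}$ with $0<\alpha<1$ and $\sum jw_j<1$. By Theorem 3.2, its summability assumption cannot simply be dropped.

Let $\mathbf k$ count the faces of $\mathfrak l_n$ by size, and put $N=n+|\mathbf k|$. Then $\sum(j+1)k_j=N-1$ and $n\le N\le2n$. Let $k_a^*$ be the number of faces of size $a$ that remain after one largest face is removed.

**Lemma 5.2.** (i) *For every $a$, $\mathbb E\,k_a^*\le2n\kappa_a$.*

(ii) *If $\rho<\infty$, then for all $K$ and $\varepsilon>0$, with high probability,*
$$\sum_{j\le K}(j+1)k_j\le N\Big(\varepsilon+\sum_{j\le K}(j+1)v_j\rho^j\Big).$$

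*Proof.* (i) When $k_a^*\ge1$, replace a face of size $a$ and the largest face, of size $b$, by one face of size $a+b$. The new face is the unique largest one, so the map $\mathbf k\mapsto\mathbf k'$ is injective. By (1),
$$k_a^*\,W(\mathbf k)=\frac{N-1}{k_b}\,\frac{v_av_b}{v_{a+b}}\,W(\mathbf k')\le2n\kappa_aW(\mathbf k').$$
Summing over $\mathbf k$ gives the claim.

(ii) Fix $j$, $x>\rho$ and $M>j$. On the event $k_j>Nv_jx^j$, replace $M$ faces of size $j$ by $j$ faces of size $M$. This is possible for large $n$, and the map is injective. By (1), uniformly on this event,
$$\frac{W(\mathbf k')}{W(\mathbf k)}\ge N^{j-M}\Big(\frac{k_j-M}{v_j}\Big)^M\Big(\frac{v_M}N\Big)^j\ge(1-o(1))(v_Mx^M)^j.$$
As $x>\rho$, we can choose $M$ so that $v_Mx^M$ is arbitrarily large. The probability of the event therefore tends to $0$. Apply this to each $j\le K$, with $x$ close to $\rho$. ∎

*Proof of Theorem 5.1.* By Theorem 3.1, convergence to the circle follows once $d_1\to\infty$ and $\sum_{i\ge2}d_i^2/d_1^2\to0$ in probability.

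We begin with (ii). Here $\nu=\Phi'(\rho)<1$. By Lemma 5.2(ii), for every $K$, with high probability $\sum_{j>K}jk_j\ge(1-\nu)n/5$. By Lemma 5.2(i), for small $\varepsilon>0$ we can choose $K$ so that $\sum_{j>K}jk_j^*\le\varepsilon n$ with probability at least $1-\varepsilon$. On these two events,
$$d_1\ge\big((1-\nu)/5-\varepsilon\big)n,\qquad\sum_{i\ge2}d_i^2\le Kn+\varepsilon^2n^2.$$
This proves (ii).

In (i), the assumption gives $\rho=1$ and $\kappa_a\le Cv_a$. Suppose first that $\mathfrak l_n\to\mathbb S^1$. Then $\sum jw_j\le1$, since otherwise $w$ is equivalent to a critical sequence with finite variance. If $\sum jw_j<1$, then $\delta$ has a positive limit and is slowly varying. If $w$ is critical, then $q_n\to1$, so $1-\Phi'(1-u)$ is slowly varying by Proposition 4.4(ii). Since
$$\sum_{m\ge0}\delta(m)t^m=\frac{1-\Phi'(t)}{1-t}$$
and $\delta$ is monotone, Karamata's Tauberian theorem shows that $\delta$ is slowly varying.

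Conversely, assume that $\sum jw_j\le1$ and that $\delta$ is slowly varying. Summation by parts and Karamata's theorem give
$$\epsilon(y):=\frac1{y\delta(y)}\sum_j(j+1)v_j\,\frac{\min(j,y)^2}{j}\longrightarrow0\qquad(y\to\infty).\tag{6}$$
Let $y_n$ be the largest power of $2$ with $n\delta(y_n)\ge8y_n$. Then $y_n\to\infty$ and $n\delta(y_n)\le Cy_n$. By Lemma 5.2(i) and (6),
$$\mathbb E\sum_{i\ge2}\min(d_i,y_n)^2\le Cn\,y_n\delta(y_n)\epsilon(y_n)=o(y_n^2).$$
So $\sum_{i\ge2}d_i^2/y_n^2\to0$ in probability. It remains to prove that $d_1>y_n$ with high probability.

Fix an integer $y\le y_n$. For $d\in\mathbb Z$, let
$$J_d=\sum_{\mathbf k}(n+|\mathbf k|)!\prod_{j\le y}\frac{v_j^{k_j}}{k_j!},$$
the sum being over $\mathbf k=(k_1,\dots,k_y)$ with $\sum jk_j=n-1-d$. Define $J_d'$ in the same way with $(n+|\mathbf k|+1)!$. Both sequences are summable, since $\sum v_j<1$. We have $J_d'\ge nJ_d$ for all $d$, and $J_d'\le2nJ_d$ for $d\ge0$.

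Inserting a factor $k_j$ in the sum defining $J_d$ gives $v_jJ_{d+j}'$. Also $\sum(j+1)k_j=(n+|\mathbf k|+1)-(d+2)$. Therefore
$$\delta(y)J_d'-(d+2)J_d=\sum_{j\le y}(j+1)v_j\,(J_{d+j}'-J_d').$$
Multiply by the function $f(d)$ that equals $1$ for $d\le y$, equals $0$ for $d\ge2y$, and is linear in between, and sum over $d$. For $d\le2y$, the left side is at least $n\delta(y)J_d/2$, because $n\delta(y)\ge8y$. On the right, $f(d-j)-f(d)$ lies in $[0,j/y]$ and vanishes unless $y<d\le3y$. We obtain
$$\sum_{d\le y}J_d\le4\epsilon(y)\sum_{y<d\le3y}J_d.$$

By (1), the total $W$-weight of the event $\{d_1=d\}$ is at most $v_dJ_d$ for $1\le d\le y$, and at least $v_dJ_d$ for $d>y$. The weights $v_d$ are comparable for $y/2<d\le3y$, so
$$\mathbb P(y/2<d_1\le y)\le C\epsilon(y)\,\mathbb P(y<d_1\le3y).$$
Sum over the powers of $2$ in $(K,y_n]$, where $K$ is itself a power of $2$. This gives $\mathbb P(K<d_1\le y_n)\le C\sup_{y>K}\epsilon(y)$. Since $\delta(K)>0$, Lemma 5.2(ii) gives $\mathbb P(d_1\le K)\to0$. Letting $K\to\infty$ completes the proof. ∎

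**Remark 5.3.** For positive weights that are regularly varying with index $-\alpha$, the limit always exists. It is the Brownian triangulation if $\sum jw_j>1$, and the circle if $\sum jw_j<1$. In the critical case, it is the stable lamination of index $\min(\alpha-1,2)$ if $\alpha>2$, and the circle if $\alpha=2$.

## 6. The Hausdorff dimension of $L_p$

For $p\in\nabla$, put
$$\gamma=\gamma(p)=\liminf_{t\to\infty}\frac{\log\psi_p(t)}{\log t}\in[1,2].$$
For example, $\gamma=2$ if $p_0>0$. If $p_0=0$ and $p_i\asymp i^{-2/\theta}$ with $1<\theta<2$, then $\gamma=\theta$. Let $\mathcal C_p^\circ$ be the set of pairs $(a,b)\in\mathcal C_p$ with $a<b$, and let $E_p$ be the set of endpoints of the nondegenerate chords of $\mathcal C_p$. We set $\dim\varnothing=0$.

**Theorem 6.1.** *For every $p\in\nabla$, almost surely,*
$$\dim\mathcal C_p^\circ=\dim E_p=1-\frac1\gamma,\qquad\dim L_p=2-\frac1\gamma.$$

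We work with the Poissonian word and the variables $U_i$ of Proposition 2.3. By the Borel–Cantelli lemma, almost surely for all large $k$, the gaps between $0,U_1,\dots,U_k,1$ are at most $\ell_k=(\log k)^2/k$, and no interval of length $1/k$ contains more than $(\log k)^2$ of these points.

The ancestors of leaf $1$ in $\mathbf s_k$ are the vertices $v$ whose first point is before $\tau_1$ and whose second point is at most $\tau_{k-1}$. They appear in the order of their first points. For $x<y\le t$, the expected number of sets $\Pi_v$ with first point in $(x,y]$ and second point at most $t$ is
$$\int_x^y\Big(p_0(t-s)+\sum_i\beta_ie^{-\beta_is}\big(1-e^{-\beta_i(t-s)}\big)\Big)ds\ \in\ \big[e^{-y}(y-x)\psi'(t-y),\ (y-x)\psi'(t)\big].\tag{7}$$

*Proof of the upper bounds.* The set $\mathcal C_p^\circ$ is the union over $j$ of the sets $\mathcal C^j=\{(a,b)\in\mathcal C_p:a<U_j<b\}$, which all have the same law. So it suffices to treat $\mathcal C^1$.

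Let $h_k$ be the number of ancestors of leaf $1$ in $\mathbf s_k$, including the leaf itself. The pairs of $\mathcal C^1$ cut out at most $h_k$ different subsets of $\{U_1,\dots,U_k\}$. Two pairs that cut out the same subset are within $\ell_k$ of each other. So $\mathcal C^1$ is covered by $h_k$ squares of side $\ell_k$, and its chords are covered by $O(h_k/\ell_k)$ disks of radius $O(\ell_k)$.

Choose $t_m\ge2^m$ with $\log\psi(t_m)/\log t_m\to\gamma$, and put $k(m)=\lfloor\psi(t_m)/2\rfloor$. By Lemma 2.1, $\tau_{k(m)}\le t_m$ for large $m$. Fix $\varepsilon>0$, and apply (7) with $x=0$ and each integer $y$. By Markov's inequality and the Borel–Cantelli lemma, almost surely for large $m$,
$$h_{k(m)}\le1+t_m^\varepsilon\psi'(t_m)\le1+2t_m^{\varepsilon-1}\psi(t_m)=k(m)^{1-(1-\varepsilon)/\gamma+o(1)}.$$
Letting $\varepsilon\to0$ gives the three upper bounds. ∎

*Proof of the lower bounds.* Since $\mathbb S^1\subset L_p$, we may assume $\gamma>1$. Fix $\gamma'\in(1,\gamma)$ and $0<\alpha<1-1/\gamma'$, and put $\varepsilon=1-1/\gamma'-\alpha$.

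For $0<x<\tau_1$, let $\mathcal B_x$ consist of the label $1$ and of the labels $j$ such that the last common ancestor $v$ of leaves $1$ and $j$ satisfies $\min\Pi_v>x$. Put
$$a_x=\inf_{j\in\mathcal B_x}U_j,\qquad b_x=\sup_{j\in\mathcal B_x}U_j.$$
For each $k$, the set $\mathcal B_x\cap\{1,\dots,k\}$ is the set of leaves descending from a vertex of $\mathbf s_k$. Since $\mathcal C_p$ is closed and $\ell_k\to0$, it follows that $(a_x,b_x)\in\mathcal C_p$. The intervals $[a_x,b_x]$ decrease as $x$ increases. We claim that almost surely, with a random constant $C$,
$$y-x\le C(a_y-a_x)^\alpha\qquad(0<x<y<\tau_1).\tag{8}$$

Call $v$ *left-turning* if the second point of $\Pi_v$ has a smaller mark than the first. This happens with probability $1/2$, independently of the positions. Suppose that $v$ is left-turning, with first point in $(x,y]$ and second point $\tau_{j-1}$. Then $j\in\mathcal B_x\setminus\mathcal B_y$, and leaf $j$ lies to the left of leaf $1$. Hence $a_x\le U_j\le a_y$. Distinct vertices $v$ give distinct labels $j$.

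Define $t_k$ by $\psi(t_k)=k/2$. For large $k$, we have $\tau_{k-1}\ge t_k$ by Lemma 2.1. We also have $t_k\le k^{1/\gamma'}$, so $\psi'(t_k)\ge k^{1-1/\gamma'}/2$.

Fix an integer $X$, and consider an interval $(lk^{-\alpha},(l+1)k^{-\alpha}]\subset[0,X]$ with $l$ an integer. Count the left-turning vertices with first point in this interval and second point at most $t_k$. The count is a sum of independent Bernoulli and Poisson variables. By (7) and the concavity of $\psi'$, its mean is at least $ck^\varepsilon$. By Chernoff's bound and the Borel–Cantelli lemma, almost surely for large $k$, all these counts exceed $(\log k)^2$.

Take $X\ge\tau_1$. For large $k$, the condition $y-x\ge2k^{-\alpha}$ then forces $[a_x,a_y]$ to contain more than $(\log k)^2$ of the points $U_1,\dots,U_k$. So $a_y-a_x>1/k$. Choosing the least such $k$ proves (8) for small $y-x$, and monotonicity gives the general case.

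Let $I\subset(0,\tau_1)$ be a nontrivial compact interval. By (8), $a_x$ is strictly increasing, so $b_x-a_x$ stays in a compact subset of $(0,1)$ for $x\in I$. Also by (8), the map $a_x\mapsto x$ is $\alpha$-Hölder. So $\{a_x:x\in I\}$ has dimension at least $\alpha$, and hence so do $E_p$ and $\mathcal C_p^\circ$.

For $a\le s\le b$, the distance from $\zeta(s)$ to the line through $\zeta(a)$ and $\zeta(b)$ is $2\sin(\pi(s-a))\sin(\pi(b-s))$. Let $x<y$ be in $I$. The chord indexed by $y$ lies on one side of the line carrying the chord indexed by $x$, and its endpoint $\zeta(a_y)$ is at distance at least $c(a_y-a_x)$ from that line. So the middle thirds of the two chords are at distance at least $c(a_y-a_x)/3$.

Push Lebesgue measure on $I\times[1/3,2/3]$ forward by $(x,u)\mapsto(1-u)\zeta(a_x)+u\zeta(b_x)$. By (8), a set of diameter $r$ meets the middle thirds only for $x$ in a set of diameter $O(r^\alpha)$. For each such $x$, it meets the chord for $u$ in a set of length $O(r)$. Its mass is therefore $O(r^{1+\alpha})$, and the mass distribution principle gives $\dim L_p\ge1+\alpha$. Letting $\alpha\uparrow1-1/\gamma$ completes the proof. ∎
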